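# Tracy–Widom approximation and regime testing up to the critical window in high-dimensional PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest eigenvalue of a sample covariance matrix changes its behaviour when the largest population eigenvalue crosses a threshold. Dörnemann and Lopes constructed a test for deciding on which side the population lies, assuming a fixed relative distance $\varepsilon$ from the threshold. We solve this testing problem for every sequence $\varepsilon_n$ with $n^{1/3}\varepsilon_n\to\infty$, and we show that no test can succeed outside this range. The dimension and the population covariance matrix are arbitrary, and the data need only four moments. The proposed test has asymptotically exact level and is consistent uniformly over the whole alternative. It rests on a Tracy–Widom theorem in which the usual regular edge assumption is replaced by a Lindeberg-type condition.

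## 1. Introduction

Inference in principal component analysis (PCA) often depends on the leading eigenvalues of a $p\times p$ sample covariance matrix $\widehat\Sigma$ built from $n$ observations. These eigenvalues undergo the phase transition of Baik, Ben Arous & Péché (2005). If the largest eigenvalue $\lambda_1(\Sigma)$ of the population covariance matrix is subcritical, they have Tracy–Widom fluctuations. If it is supercritical, the largest one separates from the rest.

Dörnemann & Lopes (2025) posed the problem of testing which regime holds. Their main theorem gives the null distribution of a studentized eigengap when $\lambda_1(\Sigma)$ stays a fixed relative distance $\varepsilon$ below the threshold. It assumes sub-Weibull tails, a limit of $p/n$ in $(0,\infty)\setminus\{1\}$, and a convergent population spectrum bounded away from $0$ and $\infty$. They note that the radius of the critical region is unknown in such general models, and that the available Tracy–Widom theory does not allow $\varepsilon\to0$. This paper determines the separation that the testing problem requires.

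### 1.1. Contributions

1. We prove the joint Tracy–Widom limit for an arbitrary dimension and covariance matrix, assuming four moments and a single negligibility condition (Theorem 1). The moment assumption cannot be weakened. At the classical scale $n^{-2/3}$, the negligibility condition is also necessary.
2. We introduce an explicit scale estimate, and obtain the null limit of Dörnemann and Lopes whenever $n^{1/3}\varepsilon_n\to\infty$ (Theorem 2). A second statistic is valid in the same range and has no tuning parameter.
3. We show that both tests are consistent against the entire alternative (Theorem 3). The earlier guarantee requires a fixed number of distinct, fixed supercritical eigenvalues, followed by a subcritical one.
4. We show that no test is consistent when $n^{1/3}\varepsilon_n$ is bounded, even for Gaussian data with one spike (Theorem 4).

### 1.2. Problem formulation

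Write $\lambda_j=\lambda_j(\Sigma)$ for the population eigenvalues in decreasing order. For $k\in\{0,1\}$, let $\xi_{n,k}$ be the root in $(0,1/\lambda_{k+1})$ of
$$\sum_{j=k+1}^p\Big(\frac{\lambda_j\xi}{1-\lambda_j\xi}\Big)^2=n .$$
The hypotheses are those of Dörnemann and Lopes, with a separation $\varepsilon_n\in(0,1)$ that may depend on $n$:
$$\mathsf H_{0,n}:\ \lambda_1\le\frac1{(1+\varepsilon_n)\xi_{n,1}}\qquad\text{versus}\qquad \mathsf H_{1,n}:\ \lambda_1\ge\frac1{(1-\varepsilon_n)\xi_{n,1}}. \tag{1}$$
Both presuppose $\lambda_2>0$. Our results hold along every sequence of dimensions and matrices satisfying the relevant hypothesis, so they are uniform over that hypothesis.

### 1.3. Gap statistics and scale estimation

When $\varepsilon_n\to0$, the null hypothesis allows about $n\varepsilon_n^2$ population eigenvalues at a distance of order $\varepsilon_n$ from the threshold. They enlarge the fluctuations from $n^{-2/3}$ to $n^{-2/3}\varepsilon_n^{-1/3}$. For $p\asymp n$, they leave no trace in the weak limit of the population spectrum, on which the earlier scale estimate relies. We therefore estimate the scale from the sample eigenvalues near the edge. Like the gap ratios of Onatski (2009), our second statistic cancels the scale, but it needs no bound on the number of spikes.

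### 1.4. Other related work

The Tracy–Widom limit of Johnstone (2001) was extended to general populations by El Karoui (2007), Bao et al. (2015), Lee & Schnelli (2016) and Knowles & Yin (2017). These works assume a regular edge, so that $1-\lambda_1\xi_{n,0}$ is bounded away from zero. Under that assumption, Ding & Yang (2018) found the optimal tail condition for diagonal $\Sigma$. Ma, Fan & Misiakiewicz (2026) treat regular edges for non-linear data; see also Chen & Lyu (2026). Their data models are not covered here.

Results near the threshold concern finitely many spikes over an identity or regular background (Bloemendal & Virág, 2013; Bloemendal et al., 2016; Ding & Yang, 2021; Bykhovskaya et al., 2025), or complex Gaussian models with a perturbation of growing rank (Péché, 2006). For an unknown background, the bootstrap of Ding, Hu & Xie (2026) detects boundedly many spikes at separations much larger than $n^{-1/6}$.

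Our proofs add the observations one at a time. The first step refines the barrier method of Batson et al. (2012), Srivastava & Vershynin (2013) and Chafaï & Tikhomirov (2018) down to the fluctuation scale. It uses characteristic curves, as in the study of Dyson Brownian motion (Adhikari & Huang, 2020). The limit is identified by a theorem of Huang & Zhang (2024), which is our only deep external input and is stated in the supplement. The lower bound uses the rotation-invariant likelihood ratio studied by Onatski et al. (2013).

## 2. Preliminaries and setup

*Data-generating model.* We make one assumption throughout.

**A1.** The $n\times p$ data matrix is $Y=X\Sigma^{1/2}$. The entries of $X$ are i.i.d., with a law that does not depend on $n$, and $\mathbb E x_{11}=0$, $\mathbb Ex_{11}^2=1$, $\mathbb Ex_{11}^4<\infty$.

The dimension $p$ and the non-zero positive semidefinite matrix $\Sigma$ may depend on $n$ in any way. Let $\hat\lambda_1\ge\dots\ge\hat\lambda_n$ be the eigenvalues of $YY^\top/n$. The non-zero ones are those of $\widehat\Sigma=Y^\top Y/n$.

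*Edge parameters.* Put
$$a_j=\frac{\lambda_j\xi_{n,0}}{1-\lambda_j\xi_{n,0}},\qquad \rho_n=\Big(n+\sum_j a_j^3\Big)^{1/3},\qquad \delta_n=\frac{a_1}{\rho_n},$$
so that $\sum_ja_j^2=n$. The usual centring and scale parameters are
$$r_n=\frac{n+\sum_ja_j}{n\,\xi_{n,0}},\qquad \sigma_n=\frac{\rho_n}{n^{1/3}\xi_{n,0}} .$$
Thus $\delta_n^3$ is the largest share of $\sigma_n^3$ contributed by one population eigenvalue.

*The multivariate Tracy–Widom distribution.* Let $\zeta_1>\zeta_2>\cdots$ be the Airy$_1$ point process. It is the limit of $N^{2/3}(\lambda_j(W)-2)$, where $W$ is an $N\times N$ Gaussian orthogonal ensemble matrix with off-diagonal variance $1/N$.

## 3. Testing procedure

For $\eta>0$, define the non-decreasing function
$$N_n(\eta)=\sum_{j=2}^n\Big(\frac{\eta}{\eta+\hat\lambda_2-\hat\lambda_j}\Big)^2 .$$
It is a smoothed count of the eigenvalues within distance $\eta$ of $\hat\lambda_2$.

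*Estimation of $\sigma_n$.* Choose $\kappa_n$ with
$$\kappa_n\to\infty,\qquad \kappa_n/(n\varepsilon_n^3)\to0. \tag{2}$$
For example, $\kappa_n=(n\varepsilon_n^3)^{1/2}$ works whenever $n^{1/3}\varepsilon_n\to\infty$. Set
$$\hat\eta_n=\inf\{\eta>0:N_n(\eta)\ge\kappa_n\},\qquad \hat\sigma_n=\Big(\frac n{2\kappa_n}\Big)^{2/3}\hat\eta_n .$$

*Test statistics.* Define
$$T_n=\frac{n^{2/3}}{\hat\sigma_n}(\hat\lambda_1-\hat\lambda_2),\qquad U_n=N_n(\hat\lambda_1-\hat\lambda_2)=\sum_{j=2}^n\Big(\frac{\hat\lambda_1-\hat\lambda_2}{\hat\lambda_1-\hat\lambda_j}\Big)^2 .$$
Both are set to $0$ if $\hat\lambda_1=\hat\lambda_2$. Otherwise, $T_n=\infty$ if $\hat\sigma_n=0$. The statistic $T_n$ is that of Dörnemann and Lopes with a different scale estimate. The statistic $U_n$ depends on neither $\varepsilon_n$ nor $\kappa_n$.

Fix $\alpha\in(0,1)$. The first test rejects when $T_n>q_{1-\alpha}$, the $(1-\alpha)$-quantile of $\zeta_1-\zeta_2$. The second rejects when $U_n\ge u_\alpha$, where $u_\alpha$ is a constant with $\mathbb P(U\ge u_\alpha)\le\alpha$ and
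$$U=\sum_{j\ge2}\Big(\frac{\zeta_1-\zeta_2}{\zeta_1-\zeta_j}\Big)^2 .$$

## 4. Theoretical results under the null hypothesis

**Theorem 1.** *Assume A1.*

*(a) If $\delta_n\to0$, then for every fixed $d$,*
$$\frac{n^{2/3}}{\sigma_n}(\hat\lambda_j-r_n)_{1\le j\le d}\xrightarrow{\mathcal D}(\zeta_j)_{1\le j\le d}. \tag{3}$$

*(b) If $\sigma_n\xi_{n,0}$ is bounded, then (3) holds for every $d$ if and only if $\delta_n\to0$. In this case, the condition is equivalent to $n^{1/3}(1-\lambda_1\xi_{n,0})\to\infty$.*

No rate is required in part (a). We have not proved the converse when $\sigma_n\xi_{n,0}$ is unbounded.

**Remark 1.** Part (a) fails for every standardized law with $\mathbb Ex_{11}^4=\infty$. Take $\Sigma=I_p$, so that $\delta_n\le p^{-1/3}$. For fixed $p$, we have $n^{-2/3}\sigma_n\asymp n^{-1/2}$ and $\hat\lambda_1=\max_i\widehat\Sigma_{ii}+O_{\mathbb P}(n^{-1/2})$. A sum of $n$ i.i.d. variables of infinite variance falls in a unit interval with probability $o(n^{-1/2})$, uniformly in the interval (Esseen, 1968). Hence $n^{2/3}|\hat\lambda_1-r_n|/\sigma_n\to\infty$ in probability. This persists if $p\to\infty$ slowly enough.

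**Proposition 1.** *Assume A1, $n^{1/3}\varepsilon_n\to\infty$ and (2). If $\mathsf H_{0,n}$ holds for all large $n$, then $\delta_n\to0$ and $\hat\sigma_n/\sigma_n\to1$ in probability.*

In particular, (3) remains true with $\hat\sigma_n$ in place of $\sigma_n$, which gives asymptotically exact confidence intervals for $r_n$. The next theorem extends the main theorem of Dörnemann and Lopes.

**Theorem 2.** *Under the conditions of Proposition 1,*
$$T_n\xrightarrow{\mathcal D}\zeta_1-\zeta_2\qquad\text{and}\qquad U_n\xrightarrow{\mathcal D}U<\infty .$$
*Consequently, $\mathbb P(T_n>q_{1-\alpha})\to\alpha$ and $\limsup_n\mathbb P(U_n\ge u_\alpha)\le\alpha$.*

The proofs are in Section A.

## 5. Theoretical results under alternative hypotheses

The next result places no restriction on $\lambda_2,\dots,\lambda_p$ beyond (1). Any number of them may be critical or supercritical, and they may coincide or diverge.

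**Theorem 3.** *Assume A1, $n^{1/3}\varepsilon_n\to\infty$ and (2). If $\mathsf H_{1,n}$ holds for all large $n$, then $T_n\to\infty$ and $U_n\to\infty$ in probability. Both tests therefore have power tending to one.*

The range of $\varepsilon_n$ cannot be enlarged, even by tests that use the sample eigenvectors.

**Theorem 4.** *Suppose that the data are Gaussian, that $p/n$ has a limit in $(0,\infty)$, and that $\liminf_n n^{1/3}\varepsilon_n<\infty$. For all tests $\psi_n=\psi_n(Y)\in[0,1]$,*
$$\limsup_n\sup_{\Sigma\in\mathsf H_{0,n}}\mathbb E\psi_n<1\quad\Longrightarrow\quad\liminf_n\inf_{\Sigma\in\mathsf H_{1,n}}\mathbb E\psi_n<1 .$$
*This remains true if $\Sigma$ is restricted to rank-one perturbations of the identity.*

The proofs are in Section B.

---

# Supplementary material

## Notation and preliminaries for proofs

Extend the rows of $X$ to an i.i.d. sequence $x_1,x_2,\dots$ in $\mathbb R^p$, and put $W_k=\sum_{i\le k}x_ix_i^\top$. We write $\|D\|$ and $\|D\|_F$ for the operator and Frobenius norms, $|D|=(D^*D)^{1/2}$, and $\|D\|_{\rm diag}^2=\sum_i|D_{ii}|^2$. Constants $C,c>0$ do not depend on $n$ or $p$, and may change from line to line.

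Some formulas invert a positive semidefinite matrix $A$ or $\Sigma$. If it is singular, all matrices in the formula are compressed to its range, and inverses are extended by zero. Eigenvalues and positive definiteness then refer to that range.

For a row $x$ and a complex symmetric matrix $D$, let $Z(D)=x^\top Dx-\operatorname{tr}D$.

**Lemma 1.** *(a) We have $\mathbb EZ(D)Z(D')=2\operatorname{tr}DD'+(\mathbb Ex_{11}^4-3)\sum_iD_{ii}D'_{ii}$. In particular, $\mathbb E|Z(D)|^2\le C\|D\|_F^2$.*

*(b) The variables $|Z(D)|^2$, over all $p$ and all $\|D\|_F\le1$, are uniformly integrable.*

*(c) There is a sequence $\omega_n\to0$ such that $\mathbb P(|Z(D)|>1/4)\le C\|D\|_F^4+\omega_n/n$ whenever $\|D\|_{\rm diag}^2\le4/n$.*

*Proof.* Part (a) follows by expansion. Two applications of Burkholder's inequality bound the fourth moment of the off-diagonal part of $Z(D)$ by $C\|D\|_F^4$. In the diagonal part $Z_0$, split each centred squared coordinate into a bounded centred variable and a centred variable of arbitrarily small variance. The two resulting sums have a bounded fourth moment and a small variance, respectively. This proves (b). Applying (b) to $\sqrt nZ_0/2$ gives
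$$\mathbb P(|Z_0|>1/8)\le64\,\mathbb E|Z_0|^21\{|Z_0|>1/8\}=o(1/n),$$
which proves (c). ∎

A function is *particle-generated* if it has the form
$$F(w)=c_0+c_1w+\sum_{x\in P}\Big(\frac1{x-w}-\frac x{1+x^2}\Big),$$
where $c_0\in\mathbb R$, $c_1\ge0$, and $P$ is a real multiset with $\sum_{x\in P}(1+x^2)^{-1}<\infty$. It is *$(\mathfrak d,C_*)$-Airy-like* if its poles are at most $C_*$ and
$$|F(w)-\sqrt w|\le C_*\frac{(\operatorname{Im}\sqrt w)^{1-\mathfrak d}}{\operatorname{Im}w}\quad\text{whenever }\operatorname{Im}w\ge C_*\sqrt{(\operatorname{Re}w\vee0)+1}.$$
We use the main characterization theorem of Huang & Zhang (2024) with $\beta=1$.

**Theorem HZ.** *Let $(F_s)_{s\in\mathbb R}$ be random particle-generated functions, continuous in $s$ for locally uniform convergence on $\mathbb C^+$. Assume the following.*

*(i) There are $\mathfrak d>0$, times $s_j\to-\infty$ and a tight family $(C_j)$ such that $F_{s_j}$ is $(\mathfrak d,C_j)$-Airy-like.*

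*(ii) For $w,w'\notin\mathbb R$,*
$$dF_s(w)=d\mathcal M_s(w)+\Big(F_sF_s'+\tfrac12F_s''-\tfrac12\Big)(w)\,ds,$$
*where the $\mathcal M(w)$ are continuous martingales with*
$$d\langle\mathcal M(w),\mathcal M(w')\rangle_s=2\,\partial_w\partial_{w'}\frac{F_s(w)-F_s(w')}{w-w'}\,ds,$$
*interpreted by continuity at $w=w'$.*

*Then the poles form the Airy$_1$ line ensemble. In particular, the ordered poles of $F_0$ are distributed as $(\zeta_j)_{j\ge1}$.*

## A. Proofs for Section 4

### A.1. A barrier estimate

**Proposition 2.** *Let $A\succeq0$ and $\nu,\mu>0$ satisfy $\operatorname{tr}A^2\le n-\nu$ and $n+\operatorname{tr}A^3\le\mu^3$. Put*
$$L=\nu/\mu^2,\qquad b=1+\operatorname{tr}A/n,\qquad m_k=\nu+n-k,\qquad K_k=(nA^{-1}+kI-W_k/b)^{-1}.$$
*Fix $u\in\mathbb R^p$. With probability at least $1-CL^{-1/4}-\omega_n$, every $K_k$ with $0\le k\le n$ exists, is positive definite, and satisfies*
$$|\operatorname{tr}(K_k-K_0)|\le\frac{\mu^{3/2}}{m_k^{5/4}},\qquad \operatorname{tr}K_k^2\le\frac2{m_k},\qquad \|K_k\|_{\rm diag}^2\le\frac4n,\qquad u^\top K_ku\ge\tfrac12u^\top K_0u. \tag{A1}$$
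*The constant $C$ depends only on the law of $x_{11}$.*

*Proof.* We may assume that $L$ exceeds a large constant. Suppress the index $k$ and write
$$h=\mu/\sqrt m\le L^{-1/2},\qquad g=\mu/m=h/\sqrt m,\qquad t=\operatorname{tr}(K-K_0),\qquad t_q=\operatorname{tr}K^q .$$
Since $m\le2n\le2\mu^3$, we have $m^{-1/2}\le2h^3$. Also $1/m\le g$. Let $V$ be the sum of
$$V^{(1)}=\frac{mt^2}{h^3},\qquad V^{(2)}=\frac{(mt_2-1)_+^2}{h^5},\qquad V^{(3)}=\Big(\frac{m^3t_3-256k}{\mu^3}-8\Big)_+^2,$$
$$V^{(4)}=n\|K-K_0\|_{\rm diag}^2,\qquad V^{(5)}=4\Big(\frac{u^\top Ku}{u^\top K_0u}-1\Big)^2 .$$
The last term is omitted if $u^\top K_0u=0$. Since $K_0=A/n$, the assumptions give $V=0$ at $k=0$. If $K\succeq 0$ and $V\le1$, then (A1) holds, and
$$|t|\le h^{3/2}m^{-1/2},\qquad t_2\le(1+h^{5/2})/m,\qquad \|K\|\le Cg,\qquad t_q\le (Cg)^q\quad(q\ge3).$$

*One step.* Condition on the past and suppose that these bounds hold. Let $x=x_{k+1}$, and put
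$$J=K(I+K)^{-1},\qquad Q_q=x^\top J^qx,\qquad Z_q=Z(J^q).$$
Then $0\preceq J\preceq K$ and $\operatorname{tr}J^q=t_q-qt_{q+1}+O(t_{q+2})$. The event $E=\{|Z_1|\le1/4,\ |Z_2|\le g\}$ satisfies
$$\mathbb P(E^c)\le Cg^2+\omega_n/n \tag{A2}$$
by Lemma 1. On $E$,
$$b-Q_1=1-t-Z_1+\operatorname{tr}(K-J)\ge\tfrac12 .$$
The Sherman–Morrison formula shows that, on $E$, the matrix $K_{k+1}$ is positive definite and
$$K_{k+1}=J+\varphi\,Jxx^\top J,\qquad \varphi=\frac{1_E}{b-Q_1}\in[0,2].$$
For the calculation, we use this formula on $E^c$ as well and stop the process there.

We have $|\varphi-1-t-Z_1|\le C(m^{-1}+Z_1^2+1\{|Z_2|>g\})$. Hence $\mathbb E\varphi=1+t+O(1/m)$. Chebyshev's inequality gives $\mathbb P(E^c)\le C/m$, so $\mathbb E(\varphi-1)^2\le C/m$. For $D\succeq0$, Cauchy–Schwarz now gives
$$\begin{aligned}\mathbb E\varphi\,x^\top Dx&=(1+t)\operatorname{tr}D+O\big(m^{-1}\operatorname{tr}D+m^{-1/2}\|D\|_F\big),\\ \mathbb E(\varphi\,x^\top Dx-\operatorname{tr}D)^2&\le C\big(m^{-1}(\operatorname{tr}D)^2+\|D\|_F^2\big).\end{aligned}\tag{A3}$$
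In particular,
$$\mathbb E\varphi Q_2=(1+t)t_2+O(h^2m^{-3/2}),\qquad \operatorname{var}(\varphi Q_2)\le Ch^4m^{-2}. \tag{A4}$$
The truncation $|Z_2|\le g$ gives
$$\mathbb E(\varphi Q_2)^3\le32(t_2^3+g\,\mathbb EZ_2^2)\le256m^{-3}+Cg^5,\qquad \mathbb E(\varphi Q_2)^4\le C(m^{-4}+g^6)\le Cg^6 . \tag{A5}$$
Moreover, $Q_3\le CgQ_2$, and $Q_2\le Cg$ on $E$.

*Increments.* For a fixed vector $v$, put $f=v^\top Kv$. The one-step increments are
$$\begin{aligned}\Delta t&=\varphi Q_2-\operatorname{tr}KJ,\\ \Delta t_2&=\operatorname{tr}J^2-t_2+2\varphi Q_3+\varphi^2Q_2^2,\\ \Delta t_3&=\operatorname{tr}J^3-t_3+3\varphi Q_4+3\varphi^2Q_2Q_3+\varphi^3Q_2^3,\\ \Delta f&=\varphi(v^\top Jx)^2-v^\top KJv .\end{aligned}$$
Note that $KJ-J^2=KJ^2$ and $v^\top J^2v\le Cgf$. Write the expectations of $\varphi^2Q_2^2$ and $\varphi^2Q_2Q_3$ as a product of means plus a covariance. Then (A3)–(A5) and $m^{-1/2}\le2h^3$ yield
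$$\begin{aligned}\mathbb E\Delta t&=tt_2+O(h^2m^{-3/2}),&\mathbb E(\Delta t)^2&\le Ch^4m^{-2},\\ \mathbb E\Delta t_2&\le t_2^2+Ch^3m^{-2},&\mathbb E(\Delta t_2)^2&\le Ch^6m^{-3},\\ \mathbb E\Delta t_3&\le3t_3/m+256m^{-3}+Cg^3h/m,\qquad&\mathbb E(\Delta t_3)^2&\le Cg^6h^2/m,\\ |\mathbb E\Delta f|&\le Cfh/m,&\mathbb E(\Delta f)^2&\le Cf^2h^2/m .\end{aligned}$$

*Drift of $V$.* We use $(a+d)_+^2\le a_+^2+2a_+d+d^2$ and $(1-1/m)^q(1+q/m)\le1$.

- The weight of $t^2$ in $V^{(1)}$ is proportional to $m^{5/2}$, and
$$\mathbb E(t+\Delta t)^2\le\Big(1+\frac5{2m}\Big)t^2+Ch^{7/2}m^{-2}.$$
- Put $e=(t_2-1/m)_+\le h^{5/2}/m$. The weight of $e^2$ in $V^{(2)}$ is proportional to $m^{9/2}$. Since $1/(m-1)-1/m\ge m^{-2}$ and $2(t_2+1/m)\le9/(2m)$,
$$\mathbb E(e+\Delta e)^2\le\Big(1+\frac9{2m}\Big)e^2+Ch^{11/2}m^{-3}.$$
- The increment of $(m^3t_3-256k)/\mu^3$ has mean at most $Ch/m$ and second moment at most $Ch^2/m$.
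- With $f_0=v^\top K_0v$, the increment of $(f-f_0)^2$ has mean at most $C(f^2+f_0^2)h/m$. We apply this to $u$ and to each coordinate vector.

Altogether, $\mathbb E\Delta V\le Ch^{1/2}/m$. Also
$$\sum_{k<n}\frac{h_k^{1/2}}{m_k}=\mu^{1/2}\sum_{k<n}m_k^{-5/4}\le4L^{-1/4}.$$
Stop when $V>1$ or $E$ fails. Markov's inequality for the stopped value of $V$, together with (A2), completes the proof. ∎

### A.2. The sample Stieltjes transform beyond the edge

All our statements are invariant under rescaling of $\Sigma$. For the rest of Section A, we normalize $\xi_{n,0}=1$ and write $\rho=\rho_n$. For $0<\theta<1$, define
$$B(\theta)=n+(1-\theta)\sum_j\frac{a_j^3}{1+\theta a_j},\qquad L(\theta)=\theta B(\theta)^{1/3},\qquad z(\theta)=\frac n{1-\theta}+\sum_j\frac{a_j}{1+\theta a_j}.$$
Using $\sum_ja_j^2=n$, we find
$$z(\theta)-nr_n=\frac{\theta^2B(\theta)}{1-\theta},\qquad \theta B(\theta)=n-\sum_ja_j^2\,\frac{1-\theta}{1+\theta a_j}. \tag{A6}$$
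Thus $B$ decreases, $L$ increases, and $z$ is convex and increasing. Since $a_j\le\rho$,
$$\frac{\rho^3}{2(1+y)}\le B(y/\rho)\le\rho^3\qquad(0<y\le\rho/2). \tag{A7}$$
In particular, if $\theta\le1/2$ and $\theta\rho\to\infty$, then both $L(\theta)$ and $(z(\theta)-nr_n)/\rho$ diverge.

Let $G(z)=\sum_{j=1}^n(z-n\hat\lambda_j)^{-1}$. The next lemma holds for every $\Sigma$.

**Lemma 2.** *With probability at least $1-CL(\theta)^{-1/4}-2\omega_n$,*
$$n\hat\lambda_1<z(\theta)\qquad\text{and}\qquad|G(z(\theta))-(1-\theta)|\le\theta/L(\theta).$$

*Proof.* We may assume that $L=L(\theta)$ is large. Let
$$A=(1-\theta)\Sigma\{I-(1-\theta)\Sigma\}^{-1}, \tag{A8}$$
whose eigenvalues are $(1-\theta)a_j/(1+\theta a_j)$. By (A6), Proposition 2 applies with $\nu=\theta B(\theta)$ and $\mu^3=B(\theta)$. With $z=z(\theta)$, we have $nb=(1-\theta)z$ and $K_n=b(z\Sigma^{-1}-W_n)^{-1}$. On the event $\Omega$ of that proposition, positivity of $K_n$ gives $n\hat\lambda_1<z$.

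Let $K^{(i)}$ be $K_n$ with $x_ix_i^\top$ removed from $W_n$. Put $t^{(i)}=\operatorname{tr}(K^{(i)}-K_0)$ and $Z^{(i)}=x_i^\top K^{(i)}x_i-\operatorname{tr}K^{(i)}$. The identity $z(z-X\Sigma X^\top)^{-1}=I+XK_nX^\top/b$ and the Sherman–Morrison formula give
$$G(z)=\frac{1-\theta}n\sum_{i=1}^n\frac1{1-t^{(i)}-Z^{(i)}} .$$
On $\Omega$, we have $0\preceq K^{(i)}\preceq K_n$. Hence $\|K^{(i)}\|_F^2\le2/\nu$ and $\|K^{(i)}\|_{\rm diag}^2\le4/n$, and these properties of $K^{(i)}$ are independent of $x_i$. By Lemma 1(c), the event $\Omega'=\Omega\cap\{\max_i|Z^{(i)}|\le1/4\}$ satisfies
$$\mathbb P(\Omega\setminus\Omega')\le Cn\nu^{-2}+\omega_n\le CL^{-2}+\omega_n .$$
On $\Omega'$, the quantity $t=\operatorname{tr}(K_n-K_0)$ satisfies $t^{(i)}\le t$ and $|t|\le\nu^{-1/2}$. All the denominators are therefore at least $1/2$, and $0\le t-t^{(i)}\le2x_i^\top(K^{(i)})^2x_i$. It follows that
$$\mathbb E\,1_{\Omega'}|G(z)-(1-\theta)|\le C\nu^{-1/2}=C\theta L^{-3/2}.$$
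Markov's inequality finishes the proof. ∎

### A.3. An additive model

**Proposition 3.** *Let $A=A_n\succeq0$ satisfy $\operatorname{tr}A^2=n$. Put $\rho^3=n+\operatorname{tr}A^3$, $b=1+\operatorname{tr}A/n$ and*
$$H_k=W_k/b-kI-nA^{-1}.$$
*If $\|A\|/\rho\to0$, then $(\lambda_j(H_n)/\rho)_{j\le d}\xrightarrow{\mathcal D}(\zeta_j)_{j\le d}$ for every $d$.*

*Proof.* Write $\bar a=\operatorname{tr}A^3/n\le\|A\|$. Then $\rho^3=n(1+\bar a)$, so $\rho^2=o(n)$. Define
$$R_k(z)=(z-H_k/\rho)^{-1},\qquad \Phi_k(z)=\rho(b-1)-\operatorname{tr}R_k(z),\qquad k(s)=n+\lfloor s\rho^2\rfloor .$$
Each $\Phi_k$ is particle-generated, with poles at the eigenvalues of $H_k/\rho$.

*Step 1: estimates on the real axis.* Fix $s\in\mathbb R$ and $v>0$. Put
$$y=v+s/2,\qquad\theta=y/\rho,\qquad A_\theta=A(I+\theta A)^{-1},\qquad \gamma=1+\operatorname{tr}(A-A_\theta)/n .$$
Here $\theta$ may be negative, but $|\theta|\|A\|\to0$. Therefore
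$$\gamma=1+\theta-\theta^2\bar a(1+o(1)),\qquad 1-1/\gamma=\theta-\theta^2(1+\bar a)(1+o(1)),\qquad \operatorname{tr}A_\theta^2=n\{1-2\theta\bar a(1+o(1))\}.$$
Apply Proposition 2 with sample size $n'=k(s)$ and matrix $A'=n'A_\theta/(n\gamma)$. We may take
$$\nu=n'-\operatorname{tr}A'^2=(2v+o(1))\rho^2,\qquad \mu^3=n'+\operatorname{tr}A'^3=(1+o(1))\rho^3 .$$
Since $1+\operatorname{tr}A'/n'=b/\gamma$, the matrices in that proposition satisfy
$$\rho\gamma K_k=R_k(z_k),\qquad z_k=\{n\theta-k(1-1/\gamma)\}/\rho .$$
Uniformly for bounded $s'$, we have $z_{k(s')}=y^2-s'y+o(1)$. Thus, with probability at least $1-Cv^{-1/4}-o(1)$, all $k\le k(s)$ satisfy
$$R_k(z_k)\succ0,\quad|\Phi_k(z_k)-y|\le v^{-5/4}+o(1),\quad \Phi_k'(z_k)\le v^{-1}+o(1),\quad\|R_k(z_k)\|_{\rm diag}=o(1). \tag{A9}$$
The constant $C$ is independent of $s$ and $v$.

*Step 2: the limiting dynamics.* If $R_k(z_k)\succ0$, then $|R_k(\mathrm i)|\preceq(2+|z_k|)R_k(z_k)$. Taking $v$ large in (A9) and using the resolvent identity, we obtain, for each fixed $S$,
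$$\max_{|k-n|\le S\rho^2}|\Phi_k(\mathrm i)|=O_{\mathbb P}(1),\qquad \max_{|k-n|\le S\rho^2}\big\||R_k(\mathrm i)|\big\|_{\rm diag}=o_{\mathbb P}(1).$$
Stop when $|\Phi_k(\mathrm i)|$ exceeds a large constant. Also stop when $\||R_k(\mathrm i)|\|_{\rm diag}$ exceeds a sequence tending to zero, chosen so that this has probability $o(1)$.

We have $\|R_k(\mathrm i)\|_F^2=\operatorname{Im}\Phi_k(\mathrm i)$ and $|R_k(z)|^q\preceq C_{z,q}|R_k(\mathrm i)|$ for $q\ge1$. So, before stopping, $\Phi_k(z)$, its derivatives and $\|R_k(z)\|_F$ are bounded, and $\|R_k(z)^q\|_{\rm diag}=o(1)$. These bounds are locally uniform in $z\notin\mathbb R$.

Put $J=R_k(z+1/\rho)$ and $Z_q=Z(J^q)$, with $x=x_{k+1}$. The Sherman–Morrison formula gives
$$\Phi_{k+1}(z)=\Phi-\frac{\Phi'+Z_2}{\rho+\Phi-Z_1},$$
where $\Phi$ and its derivatives stand for those of $\Phi_k$ at $z+1/\rho$. For $|Z_1|\le\rho/2$, Taylor expansion yields
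$$\Phi_{k+1}(z)-\Phi_k(z)=-\frac{Z_2}\rho+\frac{(\Phi'+Z_2)(\Phi-Z_1)-\Phi''/2}{\rho^2}+O\Big(\frac{(1+|Z_2|)(1+|Z_1|)^2}{\rho^3}\Big).$$
We sum this over $O(\rho^2)$ steps and treat the three terms in reverse order.

By Lemma 1(b), there is a sequence $\iota_n\to0$ such that $|Z_1|\le\iota_n\rho$ at all these steps, with probability $1-o(1)$. Under this restriction, each remainder has mean absolute value $o(\rho^{-2})$. Their sum is therefore $o_{\mathbb P}(1)$.

By Lemma 1(a), $\mathbb EZ_1Z_2=2\operatorname{tr}J^3+o(1)=-\Phi''+o(1)$. The numerator of the middle term thus has conditional mean $\Phi\Phi'+\Phi''/2+o(1)$. It is uniformly integrable. Truncation and Doob's inequality allow us to replace it by this mean, with a total error $o_{\mathbb P}(1)$ that is uniform in time.

The terms $-Z_2/\rho$ are martingale differences and satisfy the Lindeberg condition. Their conditional covariance at $z$ and $z'$ is
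$$\rho^{-2}\{2\operatorname{tr}R_k(z)^2R_k(z')^2+o(1)\}=\rho^{-2}\Big\{2\,\partial_z\partial_{z'}\frac{\Phi_k(z)-\Phi_k(z')}{z-z'}+o(1)\Big\}.$$

The drift and the bracket increase by $O(\rho^{-2})$ per step. The standard limit theory for martingales (Jacod & Shiryaev, 2003, Chapters VI and IX) therefore gives tightness with continuous limits, and carries the martingale property and the brackets over to the limit. Cauchy's estimates give equicontinuity in $z$.

Now remove the stopping. Along subsequences, $(s,z)\mapsto\Phi_{k(s)}(z)$ converges in law, locally uniformly, to a continuous process $\Phi^\infty_s(z)$. It has drift $\Phi\Phi'+\Phi''/2$ and a local martingale part with the displayed bracket. Each $\Phi^\infty_s$ is particle-generated, since vague limits of integer-valued measures are integer-valued. The process
$$F_s(w)=\Phi^\infty_s(w-s^2/4)-s/2$$
then satisfies condition (ii) of Theorem HZ, for now with local martingales. Evaluation along a smooth deterministic curve, here and below, is justified by Cauchy's formula.

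We also pass (A9) to the limit, using it with $v$ and with $v/2$. By Vitali's theorem, convergence extends to the pole-free part of the real axis. For every $s$ and $v\ge1$, with probability at least $1-Cv^{-1/4}$,
$$F_s\text{ has no pole in }(v^2/4,\infty),\qquad F_s'\le2/v\text{ there},\qquad|F_s(v^2)-v|\le v^{-5/4}. \tag{A10}$$

*Step 3: an estimate in the complex plane.* Let $\mathcal D=\{w:\operatorname{Im}w\ge1,\ \arg w\ge\pi/4\}$. We claim that, uniformly in $s$,
$$\mathbb P\big(|F_s(w)-\sqrt w|>|w|^{1/8}/\operatorname{Im}w\big)\le C|w|^{-25},\qquad w\in\mathcal D. \tag{A11}$$
Assume that $|w|$ is large. Put $v=|w|^{100}$, $\Theta=|w|^{1/8}$ and $\beta=\operatorname{Im}\sqrt w\ge|w|^{1/2}/3$. For $s-2v\le t\le s$, let
$$q_t=\sqrt w+(s-t)/2,\qquad e_t=F_t(q_t^2)-q_t,\qquad \eta_t=\operatorname{Im}q_t^2=\operatorname{Im}w+\beta(s-t).$$

To bound the initial error, put $f(x)=F_{s-2v}((v+x)^2)-(v+x)$. Apply (A10) with $v$, $v+1$ and $v+2$. Outside an event of probability $C|w|^{-25}$, we have $|f(x)|\le v^{-5/4}$ for $x=0,1,2$. To the right of all poles, $|F'(w')|\le F'(\operatorname{Re}w')$. Hence $|f'|\le C$ on the disc $|x|\le v/8$, and $|f'''|\le Cv^{-2}$ on $|x|\le v/16$. Quadratic interpolation gives
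$$|e_{s-2v}|=|f(\sqrt w)|\le C\big(|w|v^{-5/4}+|w|^{3/2}v^{-2}\big).$$
In particular, $\eta_t|e_t|\le1$ at $t=s-2v$.

Along the curve $q_t^2$, we have $de_t=d\mathcal M_t+(e_tF_t'+F_t''/2)\,dt$. Since $\operatorname{Im}F_t\le\beta+|e_t|$ there, the particle representation gives
$$|F_t'|\le\frac{\beta+|e_t|}{\eta_t},\qquad|F_t''|\le\frac{2(\beta+|e_t|)}{\eta_t^2},\qquad\frac{d\langle\mathcal M,\overline{\mathcal M}\rangle_t}{dt}\le\frac{2(\beta+|e_t|)}{\eta_t^3}.$$
Stop when $\eta_t|e_t|=\Theta$. Until then $|e_t|\le\beta$. Itô's formula and $d\eta_t=-\beta\,dt$ give
$$d(\eta_t^2|e_t|^2)\le d\mathcal N_t+\big(2\eta_t|e_t|^3+4\beta|e_t|+4\beta/\eta_t\big)dt,\qquad d\langle\mathcal N\rangle_t\le\frac{16\Theta^2\beta}{\eta_t}\,dt,$$
where $\mathcal N$ is a real martingale started at zero. We have $\int\eta_t^{-2}dt\le1/\beta$ and $\int\beta\eta_t^{-1}dt\le C\log|w|$. The total drift is therefore at most $2\Theta^3/\beta+C\Theta\log|w|=o(\Theta^2)$. Stopping thus requires $\mathcal N$ to reach $\Theta^2/2$. By the exponential martingale inequality, this has probability at most $\exp(-c\Theta^2/\log|w|)$. This proves (A11).

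*Step 4: identification.* For $M\ge1$, we have $\operatorname{Im}F_s(\mathrm i)\le M\operatorname{Im}F_s(\mathrm iM)$. So (A11) implies $\sup_s\mathbb E\operatorname{Im}F_s(\mathrm i)<\infty$. The brackets are therefore integrable, and the local martingales are martingales.

Apply (A11) on a net in $\mathcal D$ of local mesh $1/|w|$, which has $O(2^{4j})$ points of modulus at most $2^j$. Between net points, use Harnack's inequality and $|F'|\le\operatorname{Im}F/\operatorname{Im}w$. Together with (A10), this gives an event on which $F_s$ has no pole above $M/2$ and
$$|F_s(w)-\sqrt w|\le2|w|^{1/8}/\operatorname{Im}w\qquad(w\in\mathcal D,\ |w|\ge M).$$
Its probability tends to one as $M\to\infty$, uniformly in $s$.

On this event, consider $w^{7/8}(F_s(w)-\sqrt w)$ on $\{|w|\ge M,\ |\arg w|\le\pi/4\}$. It is analytic and of polynomial growth. It is bounded on the two rays by the last display and conjugation. On the arc, the particle representation and the bound at $\mathrm iM$ bound it by a constant depending only on $M$. The Phragmén–Lindelöf principle gives $|F_s(w)-\sqrt w|\le C_M|w|^{-7/8}$ throughout this region.

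Now $(\operatorname{Im}\sqrt w)^{1/2}/\operatorname{Im}w\ge|w|^{-3/4}/2$ on $\mathbb C^+$, and $(\operatorname{Im}\sqrt w)^{1/2}\ge|w|^{1/4}/2$ on $\mathcal D$. Hence $F_s$ is $(1/2,C_*)$-Airy-like on this event, for some $C_*>M$ depending only on $M$. This verifies condition (i).

By Theorem HZ, the poles of $F_0=\Phi_0^\infty$ are distributed as $(\zeta_j)$, for every subsequential limit. The eigenvalue point process of $H_n/\rho$ therefore converges vaguely in law to $(\zeta_j)$. Its largest point is bounded above in probability by (A9), so the ordered points converge. ∎

### A.4. Proof of Theorem 1(a)

Let $A=\Sigma(I-\Sigma)^{-1}$, with eigenvalues $a_j$. Then $\Sigma^{-1}=I+A^{-1}$, and $b=r_n$ in the notation of Proposition 3. Put
$$\zeta_{n,j}=n(\hat\lambda_j-r_n)/\rho,\qquad H(v)=\{W_n-(nb+\rho v)\Sigma^{-1}\}/b .$$
The $\zeta_{n,j}$ are the variables in (3). By Sylvester's law of inertia,
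$$\zeta_{n,j}\le v\iff\lambda_j(H(v))\le0 . \tag{A12}$$

Fix $v$. For $\theta=O(\rho^{-2})$, let $A_\theta=A(I+\theta A)^{-1}$ and put
$$\chi=(\operatorname{tr}A_\theta^2/n)^{1/2},\qquad A'=A_\theta/\chi,\qquad b'=1+\operatorname{tr}A'/n .$$
Then $\chi=1-\theta\bar a(1+o(1))$ and $\chi b'=b-\theta\rho^3(1+o(1))/n$. By continuity, we can choose $\theta=-(v+o(1))/\rho^2$ so that $\chi b'=b+\rho v/n$. In particular, $b'/b\to1$.

The matrix $A'$ satisfies the assumptions of Proposition 3, with $n+\operatorname{tr}A'^3\sim\rho^3$. Its additive model is
$$W_n/b'-n(I+A'^{-1})=\frac b{b'}H(v)+n\{\chi(1-\theta)-1\}I=\frac b{b'}H(v)+\rho(v+o(1))I .$$
Consequently, for every fixed $v$,
$$\big(\lambda_j(H(v))/\rho+v\big)_{j\le d}\xrightarrow{\mathcal D}(\zeta_j)_{j\le d}. \tag{A13}$$

The function $\Psi_d(v)=\sum_{j\le d}\{\lambda_j(H(v))/\rho+v\}$ is convex, by Ky Fan's maximum principle. For $M\ge|v|$, it follows that
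$$|\Psi_d(v)-\Psi_d(0)|\le\frac{|v|}M\max_\pm|\Psi_d(\pm M)-\Psi_d(0)| .$$
By (A13), the limit law of $\Psi_d(\pm M)$ does not depend on $M$. Letting $n\to\infty$ and then $M\to\infty$ gives $\Psi_d(v)-\Psi_d(0)=o_{\mathbb P}(1)$. Taking differences in $d$,
$$\lambda_j(H(v))/\rho=\lambda_j(H(0))/\rho-v+o_{\mathbb P}(1).$$
Combining this with (A12) and (A13) proves (3). ∎

### A.5. Proofs of Theorem 1(b), Proposition 1 and Theorem 2

Let $S_n(x)=\sum_{j=1}^n(x-\zeta_{n,j})^{-2}$.

**Lemma 3.** *Suppose that $y_n\to\infty$, $y_n/\rho\to0$, and $B(cy_n/\rho)/\rho^3\to\ell>0$ for every $c>0$. Then*
$$y_nS_n(xy_n^2)\to\frac1{2\sqrt{\ell x}}$$
*in probability, locally uniformly in $x>0$.*

*Proof.* Apply Lemma 2 with $\theta=cy_n/\rho$. Here $L(\theta)\to\infty$ and $z(\theta)=nr_n+\rho y_n^2(\ell c^2+o(1))$. Consider the functions
$$x\mapsto\frac\rho{y_n}\{G(nr_n+\rho y_n^2x)-1\}.$$
On each half-line $[x_0,\infty)$ with $x_0>0$, they are decreasing and convex with probability tending to one. They converge pointwise in probability to $-\sqrt{x/\ell}$. By convexity, their derivatives $-y_nS_n(xy_n^2)$ converge locally uniformly. ∎

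Suppose that the hypothesis of Lemma 3 holds for all sufficiently slowly diverging $y_n$. A diagonal argument then gives, for every $\iota>0$,
$$\lim_{x\to\infty}\limsup_n\mathbb P\big(|2\sqrt x\,S_n(x)-\ell^{-1/2}|>\iota\big)=0. \tag{A14}$$
If (3) also holds for every $d$, then
$$\lim_{d\to\infty}\limsup_n\mathbb P\Big(\sum_{j>d}\zeta_{n,j}^{-2}>\iota\Big)=0 . \tag{A15}$$
Indeed, the sum is at most $4S_n(x)$ when $\zeta_{n,d}\le-x$, and $\zeta_d\to-\infty$.

If $\delta_n\to0$, the hypothesis of Lemma 3 holds with $\ell=1$ whenever $y_n\to\infty$ and $y_n(\delta_n+1/\rho)\to0$. Both (A14) and (A15) apply in this case. Fatou's lemma then also gives $\sum_j(1+\zeta_j^2)^{-1}<\infty$ almost surely.

*Proof of Theorem 1(b).* Here $n\le\rho^3\le Cn$. Since $1+a_1=(1-\lambda_1\xi_{n,0})^{-1}$, the two stated conditions are equivalent. Sufficiency is part (a).

Suppose that (3) holds for every $d$, while $\delta_n\ge\delta>0$ along a subsequence. Along a further subsequence, the monotone functions $y\mapsto B(y/\rho)/\rho^3$ converge pointwise. They lie between $1/C$ and $1-\delta^3+1/y$. Their limit therefore tends to some $\ell\in(0,1)$ as $y\to\infty$, and (A14) and (A15) hold with this $\ell$.

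By (3) and (A15), $S_n(x)$ converges in law to $S(x)=\sum_j(x-\zeta_j)^{-2}$. Hence $2\sqrt x\,S(x)\to\ell^{-1/2}$ in probability as $x\to\infty$. The same argument for $\Sigma=I_n$, where $\delta_n\to0$, shows that this limit is $1$. This is a contradiction. ∎

*Proof of Proposition 1.* Since $\xi_{n,0}\le\xi_{n,1}$, the null hypothesis gives $a_1\le1/\varepsilon_n$. Hence $\delta_n\le(n^{1/3}\varepsilon_n)^{-1}\to0$. By (2), Lemma 3 applies with $y_n=(2\kappa_n)^{1/3}$ and $\ell=1$. By Theorem 1, $\zeta_{n,1}$ and $\zeta_{n,2}$ are $O_{\mathbb P}(1)$. For each $x>0$, it follows that
$$N_n(xy_n^2\rho/n)=x^2y_n^4\,S_n(xy_n^2+\zeta_{n,2})+O_{\mathbb P}(1)=\kappa_nx^{3/2}(1+o_{\mathbb P}(1)).$$
Monotonicity of $N_n$ gives $\hat\sigma_n/\sigma_n=n\hat\eta_n/(y_n^2\rho)\to1$ in probability. ∎

*Proof of Theorem 2.* The limit of $T_n$ follows from Theorem 1(a) and Proposition 1. The limit of $U_n$ follows from (3), (A15) and $\zeta_1>\zeta_2$. The level statements follow from continuity of the law of $\zeta_1-\zeta_2$ and the portmanteau theorem. ∎

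## B. Proofs for Section 5

### B.1. Proof of Theorem 3

Let $u$ be a leading unit eigenvector of $\Sigma$, and put $\Sigma'=\Sigma-\lambda_1uu^\top$. Normalize $\xi_{n,1}=1$. This is the parameter $\xi_{n,0}$ of $\Sigma'$. In this proof, $\rho$, $r_n$, $B$, $L$, $z$ and $G$ all refer to $\Sigma'$.

Let $\hat\lambda_j'$ be the eigenvalues of $X\Sigma'X^\top/n$. Interlacing gives $\hat\lambda_j\ge\hat\lambda'_j$ and $\hat\lambda_2\le\hat\lambda_1'$. Lemma 2 with $\theta=y/\rho$ and $y$ large, together with (A7), gives
$$(n\hat\lambda_1'-nr_n)_+=O_{\mathbb P}(\rho). \tag{B1}$$

*The gap diverges.* Take $\theta=\varepsilon_n/2$. Then $\theta\rho\to\infty$, so $L=L(\theta)\to\infty$. Let $A$ be the matrix (A8) for $\Sigma'$. Apply Proposition 2 to $A+uu^\top/\theta$, with
$$\nu=\theta B(\theta)(1-L^{-3}),\qquad\mu^3=B(\theta)(1+L^{-3}).$$
With probability tending to one, $K_n\succ0$ and $u^\top K_nu\ge1/(2n\theta)$.

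Put $z_*=nb/(1-\theta)\ge z(\theta)$. The matrices $(z_*\Sigma^{-1}-W_n)/b$ and $K_n^{-1}$ differ only in the direction $u$. Since $1/\lambda_1\le1-2\theta$,
$$\frac{z_*\Sigma^{-1}-W_n}b=K_n^{-1}-n\Big\{1+\theta-\frac1{(1-\theta)\lambda_1}\Big\}uu^\top\preceq K_n^{-1}-2n\theta\,uu^\top .$$
The quadratic form on the right is non-positive at the vector $K_nu$. Therefore $n\hat\lambda_1\ge z_*\ge z(\theta)$. By (A7) and (B1),
$$\Gamma_n:=n(\hat\lambda_1-\hat\lambda_2)/\rho\to\infty\quad\text{in probability}. \tag{B2}$$

*A lower bound for $N_n$.* Let $\kappa\to\infty$ be any sequence with $\kappa=o(n)$. Now choose $\theta$ by $L(\theta)^3=\kappa$. Then $\theta\le(\kappa/n)^{1/3}\to0$ and $\theta\rho\ge\kappa^{1/3}\to\infty$. Put $w=z(\theta)-nr_n$. By (A6) and (A7), for large $n$,
$$\kappa/\theta\le w\le2\kappa^{2/3}\rho,\qquad z(2\theta)-z(\theta)\le4w,\qquad w/\rho\to\infty .$$
The following statements hold with probability tending to one. By Lemma 2, $G(z(\theta))-G(z(2\theta))\ge\theta/2$. Convexity of $G$ then gives
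$$\sum_{j=1}^n\frac{w^2}{(z(\theta)-n\hat\lambda_j')^2}\ge\frac{w\theta}8\ge\frac\kappa8 .$$
By (B1), $n\hat\lambda_2\le n\hat\lambda'_1\le z(\theta)-w/2$. So the term with $j=1$ is at most $4$, and for $j\ge2$,
$$w/2+n\hat\lambda_2-n\hat\lambda_j\le z(\theta)-n\hat\lambda_j' .$$
It follows that
$$N_n(\kappa^{2/3}\rho/n)\ge N_n(w/(2n))\ge\kappa/32-1\ge\kappa/40 . \tag{B3}$$

Taking $\kappa=40\kappa_n$ gives $\hat\eta_n\le(40\kappa_n)^{2/3}\rho/n$. Hence $T_n\ge20^{-2/3}\Gamma_n$ with probability tending to one, and $T_n$ diverges by (B2). For $U_n$, let $\kappa\to\infty$ so slowly that $\mathbb P(\Gamma_n\ge\kappa^{2/3})\to1$. Then (B3) gives $U_n=N_n(\Gamma_n\rho/n)\ge\kappa/40$ with probability tending to one. ∎

### B.2. Proof of Theorem 4

Increasing $\varepsilon_n$ shrinks both hypotheses. After passing to a subsequence, we may therefore take $\varepsilon_n=c_0n^{-1/3}$ for a constant $c_0>0$. Put
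$$\ell_*=1+\sqrt{(p-1)/n},\qquad\ell_0=\frac{\ell_*}{1+\varepsilon_n},\qquad\ell_1=\frac{\ell_*}{1-\varepsilon_n}.$$
For large $n$ and every unit vector $u$, the matrix $I+(\ell_i-1)uu^\top$ satisfies $\mathsf H_{i,n}$. Let $\mathbb P_i$ be the law of $Y$ when $u$ is uniform on the sphere, and let $\Lambda=d\mathbb P_1/d\mathbb P_0$. For every $c>0$,
$$\mathbb E_1(1-\psi_n)\ge c\,\{\mathbb P_0(\Lambda\ge c)-\mathbb E_0\psi_n\}.$$
It suffices to show that $1/\Lambda=O_{\mathbb P_0}(1)$.

*The likelihood ratio.* Let $s_1\ge\dots\ge s_p$ be the eigenvalues of $S=Y^\top Y$, and put $\beta_i=1-1/\ell_i$. The density of $\mathbb P_i$ relative to the standard Gaussian law is
$$(1-\beta_i)^{n/2}\int e^{\beta_iu^\top Su/2}\,du .$$
For $z>s_1$, put $w_j=(z-s_j)^{-1}$. Given $S$, let $f$ be the density of $\sum_jw_jg_j^2$, where the $g_j$ are independent standard normal variables. In polar coordinates, $f(\beta)$ is proportional to $\beta^{p/2-1}e^{-z\beta/2}\int e^{\beta u^\top Su/2}du$. Hence
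$$\Lambda=e^{\{h(\beta_1)-h(\beta_0)\}/2}\,\frac{f(\beta_1)}{f(\beta_0)},\qquad h(\beta)=n\log(1-\beta)+z\beta-(p-2)\log\beta .$$

The function $n/(1-\beta)+p/\beta$ attains its minimum $e_n=(\sqrt n+\sqrt p)^2$ at $\beta_*=\sqrt p/(\sqrt n+\sqrt p)$. Also $\beta_i=\beta_*+O(n^{-1/3})$. If $z=e_n+O(n^{1/3})$, then $h'=O(n^{1/3})$ on $[\beta_0,\beta_1]$, so $h(\beta_1)-h(\beta_0)=O(1)$.

*Choice of $z$.* Under $\mathbb P_0$, we have $a_1\le1/\varepsilon_n$, and so $\xi=\xi_{n,0}=1-\beta_*+O(n^{-1/3})$. Fix a large $M$ and put $\theta=Mn^{-1/3}$. Apply Lemma 2 to $\xi\Sigma$ at $\theta$ and $\theta/2$, noting that $L(\theta/2)\ge M/2$. With $x=(1-\theta)\xi$, take
$$z=\frac{z(\theta)}\xi=\frac nx+\frac p{1-x}+O(n^{1/3})=e_n+O_M(n^{1/3}).$$
The $p\times p$ and $n\times n$ resolvent traces differ by $(p-n)/z$, and $(p-n)/e_n=2\beta_*-1$. Thus, with probability at least $1-CM^{-1/4}-o(1)$, we have $s_1<z(\theta/2)/\xi$ and
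$$\sum_jw_j=\beta_*-\xi Mn^{-1/3}+O(n^{-1/3}),\qquad\sum_jw_j^2\le\frac C{M}\,n^{-2/3}\le n^{-2/3}. \tag{B4}$$
The constants here do not depend on $M$ once $n$ is large. The second bound follows from convexity of $z\mapsto\sum_j(z-s_j)^{-1}$, by comparing the first estimate at $\theta$ and $\theta/2$ and using $z(\theta)-z(\theta/2)\ge n\theta^2/2$.

*The density ratio.* Let $Q=\sum_{j\ge3}w_jg_j^2$. For large $M$, (B4) and Chebyshev's inequality give $0<\beta_1-Q<2Mn^{-1/3}$ with conditional probability at least $1/2$. At $t>0$, the density of $w_1g_1^2+w_2g_2^2$ lies between
$$\frac{e^{-t/(2w_2)}}{2\sqrt{w_1w_2}}\qquad\text{and}\qquad\frac1{2\sqrt{w_1w_2}} .$$
Convolving with the law of $Q$ yields
$$\frac{f(\beta_1)}{f(\beta_0)}\ge\frac12\exp\{-Mn^{-1/3}(z-s_2)\}.$$
Finally, $X\Sigma X^\top\succeq XX^\top$. Theorem 1(a) for the identity covariance therefore gives $s_2\ge e_n-O_{\mathbb P}(n^{1/3})$, so the right side is bounded away from zero in probability. Since $M$ can be arbitrarily large, $1/\Lambda=O_{\mathbb P_0}(1)$. ∎
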